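\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Be}{\operatorname{Beta}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}
\title[Selberg integrals in a Beta environment]{Selberg integrals in a Beta environment, higher hypergeometric functions and matrix models for $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate a new family of Selberg-type integrals, in which a Jack polynomial is taken at the transition matrix of a random walk in a periodic Beta environment. The value is Kadell's product, with any number $m$ of ratios of Pochhammer symbols in place of one. Averages of ratios of characteristic polynomials of this matrix are therefore super hypergeometric functions ${}_{m+1}S\!F_m$. For every $\beta>0$ we obtain band matrix models, built from independent Beta variables, for products of Jacobi $\beta$-ensembles and for Jacobi $\beta$-ensembles weighted by a Heckman--Opdam function. The tridiagonal model of Killip and Nenciu corresponds to $m=1$.
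\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kadell's integral and hypergeometric functions}

Let $\theta=\beta/2>0$, and let $P_\kappa$ be the Jack polynomial with parameter $1/\theta$ \cite{mac}. Put $[x]_\kappa=\prod_i(x-\theta(i-1))_{\kappa_i}$. Kadell \cite{kadell} computed the average of $P_\kappa$ against the Selberg density
\begin{equation}\label{selberg}
\prod_{i=1}^Nx_i^{\lambda_1}(1-x_i)^{\lambda_2}\prod_{i<j}|x_i-x_j|^{2\theta},\qquad x\in[0,1]^N.
\end{equation}
With $a_1=\lambda_1+1$ and $b_1=\lambda_1+\lambda_2+2+\theta(N-1)$, his result is the case $m=1$ of
\begin{equation}\label{moments}
\av{P_\kappa(x)}=P_\kappa(1^N)\prod_{t=1}^m\frac{[a_t+\theta(N-1)]_\kappa}{[b_t+\theta(N-1)]_\kappa}.
\end{equation}
Kaneko \cite{kaneko} showed that products of characteristic polynomials average under \eqref{selberg} to a function ${}_2F_1$ of several variables. Desrosiers and Liu \cite{dl} showed that ratios average to a super hypergeometric function ${}_2S\!F_1$.

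The series ${}_pS\!F_q$ are defined for all $p$ and $q$. However, the integral that raises $p$ and $q$ in \cite{dl} has another hypergeometric series in its integrand. One would like an elementary integral which does for ${}_{m+1}S\!F_m$ what Selberg's does for ${}_2S\!F_1$. This amounts to realizing \eqref{moments} for every $m$.

\subsection{Connections with random matrices}

For $\beta=1,2,4$ and suitable parameters, \eqref{moments} describes the squared singular values of a product of $m$ truncated Haar matrices. The case $\beta=2$ is determinantal \cite{kks}. For general $\beta$, formula \eqref{moments} defines the product of $m$ Jacobi ensembles in the sense of Gorin and Marcus \cite{gm}. These products were studied through their moments by Ahn \cite{ahn}, and are related to the corners process of Borodin and Gorin \cite{bg}. Their eigenvalue density is in general not elementary.

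Much of the theory of the classical $\beta$-ensembles rests on sparse matrices built from independent variables. These were found by Dumitriu and Edelman \cite{de} in the Hermite and Laguerre cases, and by Killip and Nenciu \cite{kn} in the Jacobi and circular cases; see also \cite{es}. They led to the local limits at general $\beta$ \cite{rrv,vv} and, through these, to the recent formulas for bulk correlation functions \cite{an,qv}. We know of no such model for \eqref{moments} with $m\geq2$, even when $\beta=2$.

\subsection{Aims and main results}

Fix integers $N,m\geq1$ and real numbers $a_1,\dots,a_m$, $b_1,\dots,b_m$. Define a sequence $(c_j)_{j\in\mathbb Z}$ by
\begin{equation}\label{cseq}
c_{N-t}=b_t\quad(1\leq t\leq m),\qquad c_{j+m}=c_j+\theta .
\end{equation}
For $1\leq t\leq m$ and $1\leq r\leq N$, take independent variables
\begin{equation}\label{laws}
p_{t,r}\sim\Be\big(a_t+\theta(r-1),\,c_{r-t}-a_t\big),\qquad
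q_r\sim\Be\big(\theta(r-1),\,c_{r-1}-\theta\big),
\end{equation}
where $q_1=0$. We call the parameters \emph{admissible} if all the other Beta laws in \eqref{laws} have positive parameters. For this it suffices that
\[
\min_t a_t>0\qquad\text{and}\qquad \min_t b_t-\max_t a_t>\theta\lceil (N-1)/m\rceil .
\]
Form the $N\times N$ bidiagonal matrices $U_t$ and $L$ with entries
\begin{equation}\label{matrices}
\begin{aligned}
(U_t)_{rr}&=p_{t,r},&(U_t)_{r,r+1}&=1-p_{t,r},\\
L_{rr}&=1-q_r,& L_{r,r-1}&=q_r,
\end{aligned}
\qquad\text{and put}\quad G=U_1\cdots U_mL .
\end{equation}
Thus $G$ describes one period of a walk which may move up at each of $m$ steps, may then move down once, and is killed above $N$. We write $P(G)$ for the value of a symmetric polynomial $P$ at the eigenvalues of $G$.

\begin{theorem}\label{main}
For every $\theta>0$ and all admissible parameters, the eigenvalues of $G$ are almost surely simple and lie in $(0,1)$. For every partition $\kappa$ with at most $N$ parts,
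\begin{equation}\label{mainformula}
\av{P_\kappa(G)}=P_\kappa(1^N)\prod_{t=1}^m\frac{[a_t+\theta(N-1)]_\kappa}{[b_t+\theta(N-1)]_\kappa}.
\end{equation}
\end{theorem}

The left-hand side is the integral of a polynomial against a product of Euler weights, over a cube of dimension $(m+1)N-1$. For $m=1$ the variables \eqref{laws} are, up to affine changes, those of \cite[Theorem 2]{kn}, and \eqref{mainformula} is Kadell's integral.

The evaluation of ratios in \cite{dl} now extends to every order. We use the series ${}_pS\!F_q^{(\theta,\gamma)}$ of \cite[Section 7]{dl}, recalled in Section \ref{secapp}. At $\gamma=\theta$ they are the super hypergeometric functions.

\begin{coro}\label{ratios}
For admissible parameters, $\gamma\in\mathbb C$, $y_i\in\mathbb C$ and $|s_j|<1$,
\[
\av{\frac{\prod_{i=1}^n\det(1-y_iG)}{\prod_{j=1}^{n'}\det(1-s_jG)^{\gamma}}}
={}_{m+1}S\!F_m^{(\theta,\gamma)}(-N,a_1',\dots,a_m';b_1',\dots,b_m';y;s),
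\]
where $a'_t=1-N-a_t/\theta$ and $b'_t=1-N-b_t/\theta$. The series, summed by degree, converges on this whole domain. The left-hand side continues it analytically to $s_j\in\mathbb C\setminus[1,\infty)$.
\end{coro}

If the walk is also killed below $1$, a second family of ensembles appears, and its density is explicit. Let $F_v(x)$ be the Heckman--Opdam function of type $A$, with $v\in\mathbb C^N$ and $x\in\mathbb R_{>0}^N$. With $\delta=(N-1,\dots,1,0)$, we normalize it so that
\[
F_{\mu+\theta\delta+(a,\dots,a)}(x)=(x_1\cdots x_N)^a\,P_\mu(x)/P_\mu(1^N)
\]
for all partitions $\mu$.

\begin{theorem}\label{second}
Let $d\geq0$, and let $0<v_1<v_2<\cdots$ satisfy $v_{j+m}=v_j+\theta$. Define $G$ by \eqref{matrices} from independent variables
\[
p_{m+1-j,r}\sim\Be\big(v_j+d+\theta(r-1),\,v_{j+r}-v_j\big),\qquad
q_r\sim\Be\big(d+\theta(r-1),\,v_r\big).
\]
Then the eigenvalues of $G$ have on $(0,1)^N$ a density proportional to
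\begin{equation}\label{hodensity}
F_{(v_1,\dots,v_N)}(x)\prod_{i=1}^Nx_i^{-1}(1-x_i)^{d+\theta-1}\prod_{i<j}|x_i-x_j|^{2\theta}.
\end{equation}
\end{theorem}

Taking $m=N$, one reaches every positive increasing $v$ with $v_N-v_1<\theta$. Taking $\theta=1$ and $v_j=v_1+(j-1)/m$, one gets the Muttalib--Borodin ensemble \cite{borodin} with a Jacobi weight and interaction $\prod_{i<j}(x_i-x_j)(x_i^{1/m}-x_j^{1/m})$.

The proof of Theorem \ref{main} has three steps. In Section \ref{secibp} we show that the Beta weights transform by a character under lower triangular stochastic matrices. In Section \ref{secradial} we deduce that, inside our averages, the Sutherland operator can be replaced by a triangular operator. This gives \eqref{mainformula} up to a factor independent of the $a_t$. Section \ref{secexch} determines that factor. Corollary \ref{ratios}, Theorem \ref{second} and the case of truncated Haar matrices are treated in Section \ref{secapp}.

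Several ideas come from earlier work. The planar walk in a Beta environment is due to Barraquand and Corwin \cite{bc}. Its parameters along diagonals, with the corresponding Yang--Baxter structure, were found by Korotkikh \cite{kor}. Our environment is a periodic version of the latter. Section \ref{secibp} follows the pattern of Kostant's derivation of the quantum Toda lattice \cite{kostant} and of unipotent crystals \cite{bk}. Lemma \ref{efk} is a form of the Etingof--Frenkel--Kirillov realization of Jack polynomials \cite{efk}. Deterministic products of bidiagonal matrices attached to ${}_{m+1}F_m$ occur in the theory of branched continued fractions \cite{psz}.

Outside the admissible range, \eqref{mainformula} remains an identity of rational functions, but we obtain no probability measure from it. The positivity of the $\beta$-product of two arbitrary spectra \cite{gm} is not settled here.

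\section{Stochastic matrices and integration by parts}\label{secibp}

\subsection{Notation}

If $p\sim\Be(x,y)$, then $\av{p^i(1-p)^j}=(x)_i(y)_j/(x+y)_{i+j}$. Hence the average of a polynomial in the entries of $G$ is a rational function of $(\theta,a,b)$. It is therefore enough to prove \eqref{mainformula} on some nonempty open set of parameters.

Let $E_{rs}$ be the matrix units. For a function $\phi$ of a matrix $g$, set
\[
X^L\phi(g)=\tfrac{d}{d\tau}\phi(e^{\tau X}g)\big|_{\tau=0},\qquad
X^R\phi(g)=\tfrac{d}{d\tau}\phi(ge^{\tau X})\big|_{\tau=0}.
\]
We abbreviate $\E_{rs}=E_{rs}^L=\sum_jg_{sj}\,\partial/\partial g_{rj}$. The Casimir operator $C=\sum_{r,s}\E_{rs}\E_{sr}$ commutes with all $X^L$ and $X^R$.

Let $B$ be the group of real upper triangular matrices with positive diagonal. Let $H$ be the group of real lower triangular matrices with positive diagonal and all row sums equal to $1$. Their Lie algebras are complementary and $B\cap H=\{I\}$. So $(A,h)\mapsto Ah$ is a diffeomorphism of $B\times H$ onto an open set $BH$. On $H$ we use the entries below the diagonal as coordinates, with Lebesgue measure $dh$.

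The Lie algebra of $H$ has the basis $X_{rs}=E_{rs}-E_{rr}$, $s<r$, and
\begin{equation}\label{comm}
[X_{rj},X_{js}]=X_{rs}-X_{rj}\qquad(s<j<r).
\end{equation}
It is thus generated by the elements $X_r=X_{r+1,r}$, $1\leq r<N$.

\begin{lemma}\label{haar}
Let $w(h)=\prod_{r\geq2}h_{rr}^{e_r-1}$ with real $e_r$. For $\phi\in C_c^\infty(H)$,
\begin{align*}
\int X_r^L\phi\;w\,dh&=(r-1+e_{r+1})\int\phi\,w\,dh,\\
\int X_r^R\phi\;w\,dh&=(N-r-1+e_{r+1})\int\phi\,w\,dh .
\end{align*}
\end{lemma}

\begin{proof}
Multiplying $h$ by $I+\tau X_r$, on either side, multiplies $h_{r+1,r+1}$ by $1-\tau$ and fixes the other diagonal entries. Left multiplication changes only row $r+1$, and has Jacobian $(1-\tau)^r$. Right multiplication has Jacobian $1-\tau$ in each of the rows $r+1,\dots,N$. Change variables and differentiate at $\tau=0$.
\end{proof}

\subsection{An equivariant measure}

Let the parameters be admissible. From now on $w$ is the weight of Lemma \ref{haar} with $e_{r+1}=c_r-\theta=c_{r-m}$. Write $\av{\,\cdot\,}_1$ for the average over independent variables
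\[
p_{t,r}\sim\Be(a_t+r-1,\;c_{r-t}-a_t).
\]
For $\phi\in C_c^\infty(BH)$, define
\[
W(\phi)=\int_H\av{\phi(U_1\cdots U_mh)}_1\,w(h)\,dh .
\]
Only a compact set of $h$, depending on $\phi$ alone, contributes.

\begin{proposition}\label{equiv}
For $1\leq r<N$,
\[
W(X_r^L\phi)=(r-1+c_r)\,W(\phi),\qquad W(X_r^R\phi)=(N-r-1+c_r-\theta)\,W(\phi).
\]
\end{proposition}

\begin{proof}
The second formula follows from Lemma \ref{haar}. For the first, define $W_t$ like $W$, but with $U_{t+1}\cdots U_m$ in place of $U_1\cdots U_m$. We show by downward induction on $t$ that
\begin{equation}\label{ind}
W_t(X_r^L\phi)=(r-1+c_{r-t})\,W_t(\phi).
\end{equation}
For $t=m$ this is Lemma \ref{haar}.

Assume \eqref{ind} for some $t\geq1$, and put $p=p_{t,r}$, $p'=p_{t,r+1}$. Comparing rows $r$ and $r+1$, we find
\[
X_rU_t=V(U_t)+\frac{p}{p'}\,U_tX_r,\qquad
V=(1-p')\frac{\partial}{\partial p'}-\frac{p(1-p)}{p'}\frac{\partial}{\partial p}.
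\]
The density of $(p,p')$ is proportional to $p^{x-1}(1-p)^{y-1}(p')^{x}(1-p')^{y'-1}$, where $x=a_t+r-1$, $y=c_{r-t}-a_t$ and $y'=c_{r+1-t}-a_t$. The function $\Phi=W_t(\phi(U_t\,\cdot\,))$ of the variables $p_{t,1},\dots,p_{t,N}$ is bounded, and so are its derivatives. Integration by parts leaves no boundary terms and gives
\[
\av{V\Phi}_1=\av{\Big(x+y'-(x+y)\frac p{p'}\Big)\Phi}_1 .
\]
The constant in \eqref{ind} is $x+y$. Hence
\[
W_{t-1}(X_r^L\phi)=\av{V\Phi+(x+y)\frac p{p'}\Phi}_1=(x+y')\,W_{t-1}(\phi),
\]
which is \eqref{ind} for $t-1$.
\end{proof}

\subsection{Reduction of the Casimir operator}

Consider the operator
\begin{equation}\label{ham}
\cH=\sum_r\big(\E_{rr}^2+(2r-N-1)\E_{rr}\big)+2\sum_{s<r}(\E_{rr}+r-2+c_{r-1})\,\E_{sr}.
\end{equation}
It involves only left multiplication by $B$. In the coordinates $g=Ah$, it therefore acts on $A$ alone.

\begin{coro}\label{reduction}
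$W(C^n\phi)=W(\cH^n\phi)$ for all $n\geq0$.
\end{coro}

\begin{proof}
Proposition \ref{equiv} and \eqref{comm} give $W(X_{rs}^L\phi)=(r-2+c_{r-1})W(\phi)$, by induction on $r-s$. For $s<r$ we have
\[
\E_{rs}\E_{sr}+\E_{sr}\E_{rs}=2(X_{rs}^L+\E_{rr})\E_{sr}+\E_{rr}-\E_{ss}.
\]
This proves the case $n=1$. Since $C$ commutes with $\cH$, it follows that $W(C^n\phi)=W(C^{n-1}\cH\phi)$, and we iterate.
\end{proof}

\section{Radial parts and Jack polynomials}\label{secradial}

\subsection{The Sutherland operator}

Let $D(g)$ be the determinant of the matrix whose $r$th row is the last row of $g^{N-r}$. If the last row of $k$ is $(0,\dots,0,1)$, then
\begin{equation}\label{Dconj}
D(kgk^{-1})=D(g)/\det k .
\end{equation}
If $g_{rs}=0$ whenever $s\leq r-2$, then $D(g)=\prod_{r\geq2}g_{r,r-1}^{\,r-1}$. On the set where $D>0$, put
\[
C_\theta=D^{1-\theta}\circ C\circ D^{\theta-1}.
\]
This operator has rational coefficients and commutes with the conjugations in \eqref{Dconj}.

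For $\mu\in\mathbb Z^N$, let
\[
\varepsilon(\mu)=\sum_r\mu_r\big(\mu_r+2\theta(r-1)-N+1\big).
\]
We write $\kappa^*=(\kappa_N,\dots,\kappa_1)$ for a partition read backwards.

\begin{lemma}\label{efk}
There is a constant $\varepsilon_0$ such that $C_\theta P_\kappa=(\varepsilon(\kappa^*)+\varepsilon_0)P_\kappa$ for all $\kappa$.
\end{lemma}

\begin{proof}
The claim is an identity of rational functions, so we may assume that $g$ has distinct nonzero eigenvalues $x_i$. Put $\vartheta_i=x_i\partial/\partial x_i$ and
\[
\mathcal X=\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\vartheta_i-\vartheta_j).
\]
For a symmetric polynomial $P$, the classical formula for the radial part of $C$ reads $CP=(\sum_i\vartheta_i^2+\mathcal X)P$. By the Leibniz rule,
\[
C_\theta P=CP+2(\theta-1)\sum_{r,s}(\E_{sr}P)\,\E_{rs}\log D+(C_\theta1)P .
\]
The sum is the derivative of $\log D$ along $e^{\tau Y}g$, where $Y$ commutes with $g$ and has eigenvalues $\vartheta_iP$. The eigenvectors stay fixed along this path, so $D$ is a constant multiple of $\prod_{i<j}(x_i-x_j)$ there. The sum thus equals
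\[
\sum_{i<j}\frac{x_i\vartheta_iP-x_j\vartheta_jP}{x_i-x_j}=\frac12\Big(\mathcal X+(N-1)\sum_i\vartheta_i\Big)P .
\]

The function $C_\theta1$ is invariant under the conjugations in \eqref{Dconj}, and its denominator is a power of $D$. Every $g$ with $D(g)\neq0$ is conjugate, by the matrix defining $D(g)$, to a companion matrix, at which $D=1$. So $C_\theta1$ is a polynomial in the coefficients of the characteristic polynomial. It is homogeneous of degree $0$, hence equal to a constant $\varepsilon_0$.

Finally, $P_\kappa$ is an eigenfunction of $\sum_i\vartheta_i^2+\theta\mathcal X$, with eigenvalue $\sum_i\kappa_i(\kappa_i+\theta(N+1-2i))$ \cite{mac}. Adding $(\theta-1)(N-1)|\kappa|$ gives $\varepsilon(\kappa^*)$.
\end{proof}

\subsection{Restriction to Hessenberg matrices}

Let $\cS\subset BH$ be the set of matrices $AL$, where $A\in B$ and $L$ is as in \eqref{matrices}, with $q_1=0$ and $q_2,\dots,q_N\in(0,1)$. We use $(A,q)$ as coordinates on $\cS$, and put
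\[
\zeta=\prod_{r\geq1}A_{rr}\prod_{r\geq2}q_r(1-q_r).
\]
On $\cS$ we have $D=\prod_{r\geq2}(A_{rr}q_r)^{r-1}$. The operator $\cH$ acts on functions on $\cS$. Its conjugate $\cH_\theta=D^{1-\theta}\circ\cH\circ D^{\theta-1}$ is obtained from \eqref{ham} by replacing $\E_{rr}$ with $\E_{rr}+(\theta-1)(r-1)$. We use this last description to let $\cH_\theta$ act on polynomials in all the entries of $g$.

\begin{lemma}\label{slice}
There is a second order differential operator $R$ on $\cS$ with the following properties.
\begin{enumerate}
\item Its coefficients are polynomials in $A$, $q$, $\theta$ and $\zeta^{-1}$.
\item $RP=C_\theta P$ on $\cS$ for every symmetric polynomial $P$.
\item $\av{(\cH_\theta^{n+1}f)(G)}=\av{(\cH_\theta^nRf)(G)}$ for all $n\geq0$ and $f\in C_c^\infty(\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset H$ be the subgroup of matrices with last row $(0,\dots,0,1)$. It is the group $H$ in size $N-1$.

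\emph{Step 1: $\cS$ is transversal to conjugation by $K$.} In the coordinates $g=Ah$, the set $\cS$ is given locally by $\xi=0$, where $\xi=(h_{rs})_{s\leq r-2}$. Take $g\in\cS$ and $X$ in the Lie algebra of $K$. For $s\leq r-2$, the entry $[X,g]_{rs}$ equals $-g_{r,r-1}X_{r-1,s}$ plus a combination of off-diagonal entries of $X$ in rows $r,r+1,\dots$. Also $dg_{rs}=\sum_{j\geq r}A_{rj}\,d\xi_{js}$ at $g$. Both linear maps are triangular, and $g_{r,r-1}=A_{rr}q_r$. Hence the absolute value of the Jacobian of $k\mapsto\xi(kgk^{-1})$ at $k=I$ is
\begin{equation}\label{FP}
J=\prod_{r\geq2}q_r^{\,r-2}.
\end{equation}
Let $\cS'$ be a relatively compact open subset of $\cS$. By \eqref{FP}, there is a connected neighbourhood $O$ of $I$ in $K$ such that $(k,g)\mapsto kgk^{-1}$ identifies $O\times\cS'$ with an open subset of $BH$.

\emph{Step 2: definition of $R$.} In these coordinates $C_\theta$ commutes with left translations of $k$. Therefore
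\begin{equation}\label{split}
C_\theta=1\otimes R+\sum_iZ_i\otimes R_i,
\end{equation}
where $R$ and the $R_i$ act on $\cS$, and each $Z_i$ is a nonempty product of left-invariant vector fields on $K$. Property (2) holds because $P$ does not depend on $k$.

The Jacobian of $(A,h)\mapsto Ah$ is a monomial in the diagonal entries of $A$ and $h$. By \eqref{FP}, the Jacobian of $(k,A,q)\mapsto kALk^{-1}$ at $k=I$ is then a monomial in the factors of $\zeta$. The formulas for the derivatives of an inverse map give (1).

\emph{Step 3: descent to $\cS$.} On $O\times\cS'$, consider the distributions
\[
T_n(\phi)=W\big(C^n(D^{\theta-1}\phi)\big).
\]
They satisfy $T_{n+1}(\phi)=T_n(C_\theta\phi)$. For $r\leq N-2$, the vector field $X_r^\sharp=X_r^L-X_r^R$ generates a left translation of $k$. By \eqref{Dconj}, $X_r^\sharp D=D$. Proposition \ref{equiv} now gives
\[
T_n(X_r^\sharp\phi)=\big((2r-N+\theta)-(\theta-1)\big)T_n(\phi)=(2r-N+1)\,T_n(\phi).
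\]

Apply Lemma \ref{haar} in size $N-1$, with $e_{r+1}=r+2-N$. It shows that the corresponding measure $d_Rk$ is right-invariant, and that it obeys the same equations as $T_n$ under left translations. The $X_r$ with $r\leq N-2$ generate the Lie algebra of $K$, and $O$ is connected. Hence $T_n=d_Rk\otimes\sigma_n$ for some distribution $\sigma_n$ on $\cS'$.

Left-invariant vector fields generate right translations, so $\int Z_i\eta\,d_Rk=0$ for $\eta\in C_c^\infty(O)$. Applying \eqref{split} to $\eta\otimes f$, we get
\begin{equation}\label{sigma}
\sigma_{n+1}(f)=\sigma_n(Rf).
\end{equation}

\emph{Step 4: identification of $\sigma_n$.} Let $\eta$ run through an approximate identity at $I\in K$. By Corollary \ref{reduction},
\[
T_n(\eta\otimes f)=\av{\int dq\;\cH^n\!\int D^{\theta-1}\,(\eta\otimes f)\,w\,d\xi}_1,
\]
evaluated at $A=U_1\cdots U_m$. In the inner integral, use $k$ in place of $\xi$ as the variable, as Step 1 allows. The integral then converges to $JwD^{\theta-1}f$ with all its derivatives in $(A,q)$, and its support stays in a fixed compact set. Now $Jw$ does not depend on $A$, and
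\[
JwD^{\theta-1}=\prod_{t,r}p_{t,r}^{(\theta-1)(r-1)}\prod_{r\geq2}q_r^{\theta(r-1)-1}(1-q_r)^{c_{r-1}-\theta-1}.
\]
This factor turns $\av{\,\cdot\,}_1\,dq$ into a positive multiple of the law \eqref{laws}. So $\sigma_n(f)$ equals $\av{(\cH_\theta^nf)(G)}$ times a positive constant independent of $n$ and $f$. Property (3) is now \eqref{sigma}.
\end{proof}

\subsection{Factorization of the averages}

\begin{proposition}\label{factor}
There is a rational function $\varrho_\kappa(\theta;c_1,\dots,c_{N-1})$, the same for all $m$, such that
\begin{equation}\label{factoreq}
\av{P_\kappa(G)}=\varrho_\kappa(\theta;c_1,\dots,c_{N-1})\prod_{t=1}^m\frac{[a_t+\theta(N-1)]_\kappa}{[b_t+\theta(N-1)]_\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cP$ be the span of the matrix coefficients of the irreducible representations of $GL_N$ whose highest weight is at most $\kappa$ in dominance order. This finite-dimensional space is stable under the $\E_{rs}$. It contains $P_\kappa$, which is a combination of the corresponding Schur polynomials.

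Let $n\leq\dim\cP$. We apply Lemma \ref{slice}(3) to $f=P_\kappa\,\psi(\zeta/\epsilon)\,\chi(A)$. Here $\psi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\chi$ is smooth, has bounded support, and equals $1$ near the matrices with entries in $[0,1]$. By Lemma \ref{slice}(1), both integrands are $O(\zeta^{-M})$ uniformly in $\epsilon$, with $M$ depending only on $N$ and $\kappa$.

Assume that all the parameters of the nondegenerate Beta laws in \eqref{laws} exceed $M$. This defines a nonempty open set, on which $\av{\zeta^{-M}}<\infty$. Letting $\epsilon\to0$ and using Lemma \ref{efk}, we obtain
\begin{equation}\label{powers}
\av{(\cH_\theta^nP_\kappa)(G)}=(\varepsilon(\kappa^*)+\varepsilon_0)^n\av{P_\kappa(G)},\qquad n\leq\dim\cP .
\end{equation}

Write $\cP=\bigoplus_\mu\cP_\mu$, where the polynomials in $\cP_\mu$ have degree $\mu_r$ in row $r$. The first sum in $\cH_\theta$ acts on $\cP_\mu$ as $\varepsilon(\mu)+\varepsilon_0'$, for a constant $\varepsilon_0'$. The case $\kappa=\emptyset$ of \eqref{powers} shows that $\varepsilon_0'=\varepsilon_0$. Each $\E_{sr}$ with $s<r$ moves one degree from row $s$ to row $r$. So it increases $\sum_r(r-1)\mu_r$, and $\cH_\theta$ is triangular.

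All the weights $\mu$ lie in the convex hull of the permutations of $\kappa$. Hence $\sum\mu_r^2\leq\sum\kappa_r^2$, and $\sum(r-1)\mu_r$ is maximal only at $\mu=\kappa^*$. This has two consequences. First, $\varepsilon(\mu)<\varepsilon(\kappa^*)$ for $\mu\neq\kappa^*$. Second, the $\E_{sr}$ with $s<r$ annihilate $\cP_{\kappa^*}$, so that
\[
f(Ag)=f(g)\prod_rA_{rr}^{\kappa_r^*}\qquad(f\in\cP_{\kappa^*},\ A\in B).
\]

The spectral projection of $\cH_\theta$ for the eigenvalue $\varepsilon(\kappa^*)+\varepsilon_0$ thus has range $\cP_{\kappa^*}$. It is a polynomial in $\cH_\theta$, of degree less than $\dim\cP$, which takes the value $1$ at this eigenvalue. Let $f_\kappa$ be the projection of $P_\kappa$. By \eqref{powers},
\[
\av{P_\kappa(G)}=\av{f_\kappa(G)}=\av{f_\kappa(L)}\prod_{t,r}\frac{\varphi_r(a_t)}{\varphi_r(c_{r-t})},
\qquad\varphi_r(x)=(x+\theta(r-1))_{\kappa^*_r}.
\]
By \eqref{ham} and \eqref{laws}, $\av{f_\kappa(L)}$ is a rational function of $\theta,c_1,\dots,c_{N-1}$ in which $m$ does not appear. Moreover $\prod_r\varphi_r(x)=[x+\theta(N-1)]_\kappa$, and \eqref{cseq} gives by telescoping
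\[
\prod_{t=1}^m\frac{\varphi_r(b_t)}{\varphi_r(c_{r-t})}=\prod_{j=r}^{N-1}\frac{\varphi_r(c_j)}{\varphi_r(c_j-\theta)} .
\]
This proves \eqref{factoreq} on an open set of parameters, and hence in general.
\end{proof}

\section{Exchange relations and evaluation of the integral}\label{secexch}

\subsection{A Yang--Baxter relation}

In this section, the factors of every product are independent. For $1\leq r\leq N$, let $Y_r(x,y)$ be the random matrix of size $N+1$ given by
\[
Y_r(x,y)=I+(1-p)(E_{r,r+1}-E_{rr}),\qquad p\sim\Be\big(x+\theta(r-1),\,y-x\big).
\]
Here $0\leq x<y$, and $p=0$ if its first parameter vanishes. Note that $Y_r$ and $Y_s$ commute when $|r-s|\geq2$.

\begin{lemma}\label{YB}
For $0\leq x<y<y'$, we have the identities in law
\begin{gather}
Y_r(y,y')Y_r(x,y)\eqd Y_r(x,y)Y_r(y,y')\eqd Y_r(x,y'),\label{YB1}\\
Y_r(y,y')\,Y_{r+1}(x,y')\,Y_r(x,y)\eqd Y_{r+1}(x,y)\,Y_r(x,y')\,Y_{r+1}(y,y').\label{YB2}
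\end{gather}
\end{lemma}

\begin{proof}
Let $u\geq0$, and let $p\sim\Be(u+y,y'-y)$ and $p'\sim\Be(u+x,y-x)$ be independent. Then $(pp',\,p(1-p'),\,1-p)$ is Dirichlet distributed with parameters $(u+x,\,y-x,\,y'-y)$. Consequently $pp'$ and $(1-p)/(1-pp')$ are independent, with laws $\Be(u+x,y'-x)$ and $\Be(y'-y,y-x)$. This gives \eqref{YB1}.

Each side of \eqref{YB2} is determined by its entries $d_1$, $d_2$, $d_3$ at the positions $(r,r)$, $(r+1,r+1)$, $(r,r+2)$. Apply the preceding fact to the two outer factors, with $u=\theta(r-1)$ on the left and $u=\theta r$ on the right. On both sides, the variables $d_1$, $d_2$ and $d_3/((1-d_1)(1-d_2))$ are then independent, with laws
\[
\Be(x+\theta(r-1),y'-x),\qquad\Be(x+\theta r,y'-x),\qquad\Be(y'-y,y-x).\qedhere
\]
\end{proof}

Put $M(x;y_1,\dots,y_N)=Y_N(x,y_N)\cdots Y_1(x,y_1)$. This matrix is bidiagonal. By Lemma \ref{YB},
\begin{equation}\label{train}
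Y_r(y,y')\,M(x;\dots,y,y',\dots)\eqd M(x;\dots,y',y,\dots)\,Y_{r+1}(y,y'),
\end{equation}
where the displayed arguments are in places $r$ and $r+1$. By \eqref{YB1}, this also holds for $r=0$ and $r=N$, provided that we set $Y_0=Y_{N+1}=I$ and drop an argument in place $0$ or $N+1$.

\begin{proposition}\label{symmetry}
Let $m>N$, and let $P$ be a symmetric polynomial. The rational function $\av{P(G)}$ is symmetric in $b_1,\dots,b_N$, that is, in $c_0,\dots,c_{N-1}$.
\end{proposition}

\begin{proof}
The matrix $U_t$ is the upper left $N\times N$ block of $M(a_t;c_{1-t},\dots,c_{N-t})$. Taking this block respects products of upper triangular matrices. So \eqref{train} applies to $U_t$, and we keep the notation $Y_r$ for the blocks.

The matrix $L$ is the block of $M(0;c_{-m},\dots,c_{N-m-1})$ in rows $1,\dots,N$ and columns $2,\dots,N+1$. For $1\leq r<N$, relation \eqref{train} therefore becomes
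\begin{equation}\label{trainL}
Y_r(y,y')\,L(\dots,y,y',\dots)\eqd L(\dots,y',y,\dots)\,Y_r(y+\theta,y'+\theta).
\end{equation}

Fix $0\leq j\leq N-2$. By rationality, we may assume that $c_j<c_{j+1}$ and that all the $c_i$ involved exceed all the $a_t$. The pair $(c_{j-m},c_{j+1-m})$ is in places $(0,1)$ of $U_{m-j}$. By \eqref{train}, we may exchange it there at the cost of a factor $Y_1$ on the right.

Move this factor through $U_{m-j+1},\dots,U_m$ by \eqref{train}, and through $L$ by \eqref{trainL}. The pair is exchanged in each of these matrices, and the factor emerges on the right of $L$ as $Y_{j+1}(c_j,c_{j+1})$. Moving it to the left of $U_1$ does not change the spectrum.

The pair $(c_j,c_{j+1})$ is in places $(j+t,j+t+1)$ of $U_t$. Hence the factor passes through $U_1,\dots,U_{N-j}$, exchanging this pair, and then disappears. Since $N-j<m-j$, no matrix has been changed twice. We have now exchanged $c_i$ and $c_{i+1}$ for every $i\equiv j$ modulo $m$, wherever they occur in $G$.
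\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $m>N$ in \eqref{factoreq}. By Proposition \ref{symmetry}, the function $\varrho_\kappa$ is symmetric in $c_0,\dots,c_{N-1}$. It does not depend on $c_0$, so it depends on $\theta$ only.

Now take all $a_t=T$ and all $b_t=T+\theta N$, and let $T\to\infty$. These parameters are admissible, and $G$ tends to the identity in probability. Hence $\varrho_\kappa=P_\kappa(1^N)$. As $\varrho_\kappa$ is the same for all $m$, formula \eqref{mainformula} follows.

Finally, $G$ is a product of invertible nonnegative bidiagonal matrices, so it is invertible and totally nonnegative. Its entries next to the diagonal are positive. By the criterion of Gantmacher and Krein \cite[Chapter II]{gk}, it is oscillatory, and its eigenvalues are positive and simple. They are less than $1$, because $G$ is irreducible and substochastic and its last row sums to less than $1$.\qed

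\section{Applications to $\beta$-ensembles}\label{secapp}

\subsection{Ratios of characteristic polynomials}

Let $S\!P^{(\theta,\gamma)}_\mu(y;s)$ be the image of the Jack function with parameter $\theta$ under the map that sends the $j$th power sum to $\sum_iy_i^j-\gamma\sum_is_i^j$. Let $[x]'_\mu$ be $[x]_\mu$ with $\theta$ replaced by $1/\theta$, and let $h_\mu$ be the product of $1+\mathrm{arm}+\mathrm{leg}/\theta$ over the boxes of $\mu$. The series of \cite[Section 7]{dl} is
\[
{}_pS\!F_q^{(\theta,\gamma)}(a;b;y;s)=\sum_\mu\frac{[a_1]'_\mu\cdots[a_p]'_\mu}{[b_1]'_\mu\cdots[b_q]'_\mu}\,\frac{S\!P^{(\theta,\gamma)}_\mu(y;s)}{h_\mu}.
\]

\begin{proof}[Proof of Corollary \ref{ratios}]
We follow the computation of \cite[Section 7]{dl}. Let $x_1,\dots,x_N$ be the eigenvalues of $G$, and use the principal branch of each $(1-s_jx_i)^{\gamma}$. Since $0<x_i<1$, the average is holomorphic for $y_i\in\mathbb C$ and $s_j\notin[1,\infty)$. Its homogeneous expansion therefore converges whenever all $|s_j|<1$.

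By the dual Cauchy identity \cite[VI.5]{mac}, this expansion is
\[
\sum_\kappa(-1)^{|\kappa|}\av{P_\kappa(G)}\,S\!P^{(\theta,\gamma)}_{\kappa'}(y;s),
\]
where $\kappa'$ is the conjugate partition. Insert \eqref{mainformula}, and use
\[
(-1)^{|\kappa|}P_\kappa(1^N)=[-N]'_{\kappa'}/h_{\kappa'},\qquad [x]_\kappa=(-\theta)^{|\kappa|}[-x/\theta]'_{\kappa'} .\qedhere
\]
\end{proof}

\subsection{Products of truncated Haar matrices}

Let $\beta\in\{1,2,4\}$, let $\nu_0=0$, and let $\nu_1,\dots,\nu_m\geq0$ be integers. Take independent Haar orthogonal, unitary or symplectic matrices of sizes $n_1,\dots,n_m$. Let $T_t$ be the $(N+\nu_t)\times(N+\nu_{t-1})$ corner of the $t$th one.

\begin{coro}
Suppose that $a_t=\theta(\nu_t+1)$ and $b_t=\theta(n_t-N+1)$ are admissible. Then the squared singular values of $T_m\cdots T_1$ have the same joint law as the eigenvalues of $G$.
\end{coro}

\begin{proof}
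Put $S_t=(T_t\cdots T_1)^*(T_t\cdots T_1)$. By invariance, $S_t\eqd S_{t-1}^{1/2}Q_tS_{t-1}^{1/2}$. Here $Q_t=T^*T$, where $T$ is an independent $(N+\nu_t)\times N$ corner of a Haar matrix of size $n_t$. The functional equation of zonal polynomials \cite[Chapter XI]{fk} gives, for fixed $S$,
\[
\big\langle P_\kappa(S^{1/2}Q_tS^{1/2})\big\rangle=P_\kappa(S)\av{P_\kappa(Q_t)}/P_\kappa(1^N).
\]
If $S$ is an independent Wishart matrix with $n_t$ degrees of freedom, then $S^{1/2}Q_tS^{1/2}$ is Wishart with $N+\nu_t$ degrees of freedom. A suitably scaled Wishart matrix with $n$ degrees of freedom has $\av{P_\kappa}=[\theta n]_\kappa P_\kappa(1^N)$ \cite[Chapter XI]{fk}. Hence
\[
\av{P_\kappa(Q_t)}=P_\kappa(1^N)\,[\theta(N+\nu_t)]_\kappa/[\theta n_t]_\kappa ,
\]
and $S_m$ satisfies \eqref{moments}. These moments determine a symmetric law on $[0,1]^N$.
\end{proof}

\subsection{Jacobi ensembles with a Heckman--Opdam weight}

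Write $P_\kappa[x+z]$ for the Jack function in which the $j$th power sum is set equal to $z+\sum_{i=1}^Nx_i^j$. Write $P_\kappa[z]$ for its value at $x=0$. For fixed $z$, the $P_\kappa[x+z]$ span the symmetric polynomials in $x$. Put
\[
\mathcal M_\kappa(v)=P_\kappa[N+d/\theta]\prod_{r=1}^N\frac{[v_r+d+\theta(N-1)]_\kappa}{[v_r+d+\theta N]_\kappa}.
\]

\begin{proof}[Proof of Theorem \ref{second}]
We show that $P_\kappa[x+d/\theta]$ has average $\mathcal M_\kappa(v)$ both for the eigenvalues of $G$ and for the normalized density \eqref{hodensity}.

\emph{The matrix.} Suppose first that $d=\theta n$, where $n\geq\ell(\kappa)$ is a positive integer. Consider the model \eqref{laws} of size $N+n$, with
\[
c_{n+r-m-1}=v_r,\qquad a_t=c_{n-t}=v_{m+1-t}.
\]
These parameters are not admissible. We interpret averages through the rational moments of the Beta laws, which are finite when $v_1$ is large. Formula \eqref{mainformula} remains valid for them.

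Each $p_{t,n}$ has second parameter $0$, so it can be replaced by $1$ in all averages. The matrix then becomes block triangular, with diagonal blocks of sizes $n$ and $N$ that involve disjoint sets of variables. The block of size $N$ is the matrix of Theorem \ref{second}. The block of size $n$ is the model \eqref{laws} with $b_t=a_t$. By \eqref{mainformula}, every symmetric polynomial in the eigenvalues of the latter block averages to its value at $1^n$.

Formula \eqref{mainformula} in size $N+n$ thus reads
\[
\av{P_\kappa(x,1^n)}=P_\kappa(1^{N+n})\prod_{t=1}^m\frac{[c_{n-t}+d+\theta(N-1)]_\kappa}{[c_{N+n-t}+d+\theta(N-1)]_\kappa},
\]
where $x$ is the spectrum of the block of size $N$. Since $c_{j+m}=c_j+\theta$, the right-hand side telescopes to $\mathcal M_\kappa(v)$. Both $\av{P_\kappa[x+d/\theta]}$ and $\mathcal M_\kappa(v)$ are rational in $d,v_1,\dots,v_m$. So they agree for all the parameters of the theorem.

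\emph{The density.} Let $I_\kappa(v)$ be the integral of $P_\kappa[x+d/\theta]$ against \eqref{hodensity}. The integral of Alba, Fateev, Litvinov and Tarnopolsky \cite{aflt,arw} states that
\begin{equation}\label{afltformula}
I_\kappa(v)=\mathcal C\,\mathcal M_\kappa(v)\prod_{r=1}^N\frac{\Gamma(v_r)}{\Gamma(v_r+d+\theta N)}
\end{equation}
when $v=\mu+\theta\delta+(1,\dots,1)$ for a partition $\mu$. Here $\mathcal C>0$ depends on neither $\mu$ nor $\kappa$.

The function $F_v$ is entire and symmetric in $v$, and positive for real $v$. By the estimates of Schapira \cite[Section 3]{sch},
\[
|F_v(x)|\leq\mathcal C'\prod_{i<j}\big(1+\log(x_i/x_j)\big)\prod_ix_i^{\Re v_i-\theta(N-i)}
\]
whenever $x_1\geq\dots\geq x_N$ and $\Re v_1\geq\dots\geq\Re v_N$, with $\mathcal C'$ independent of $v$ and $x$. So $I_\kappa$ is holomorphic where all $\Re v_r>0$.

Regard $\mu_1-\mu_2,\dots,\mu_{N-1}-\mu_N,\mu_N$ as variables in the closed right half-plane. Both sides of \eqref{afltformula} are bounded there. As in \cite{br}, we apply Carlson's theorem to each variable and then continue analytically. This extends \eqref{afltformula} to all $v$ with $\Re v_r>0$. Hence $I_\kappa(v)/I_\emptyset(v)=\mathcal M_\kappa(v)$.

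The eigenvalues of $G$ lie in $(0,1)$, by the argument given for Theorem \ref{main}. The two symmetric laws on $[0,1]^N$ have the same moments, so they coincide.
\end{proof}

\end{document}
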